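\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\TT}{\mathbf{t}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ub}{\bar u}
\newtheorem{lmm}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\title{Convergence of the variational scheme for gas dynamics\\
to weak solutions in one dimension and in radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
\noindent We study the variational time discretization of the compressible
Euler equations due to Cavalletti, Sedjro and Westdickenberg, whose limits have
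so far been identified only as measure-valued solutions. For one-dimensional
flows, and for radial flows in any dimension, we prove that a subsequence of the
approximations converges strongly to a weak solution that dissipates energy.
The result holds for every adiabatic exponent $\gamma>1$ and for all data of
finite mass and energy, with vacuum allowed and with specific entropy of bounded
variation.

\begin{center}Mathematics Subject Classification: 35L65 35Q31 49J45 76N10\end{center}

\section{Introduction}

A polytropic gas whose specific entropy is carried by the flow obeys
\begin{equation}\label{EULER}
\begin{gathered}
\partial_t\rho+\dv(\rho\uu)=0,\qquad \partial_t(\rho K)+\dv(\rho K\uu)=0,\\
\partial_t(\rho\uu)+\dv(\rho\uu\otimes\uu)+\nabla p=0,\qquad p=\kappa K\rho^\gamma .
\end{gathered}
\end{equation}
Here $x\in\RR^n$, $\gamma>1$, and $\log K$ is the specific entropy. Constant $K$
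gives the isentropic Euler equations. Admissible shocks are those compatible with
\begin{equation}\label{ENERGY}
\partial_t\mathcal E+\dv\big((\mathcal E+p)\uu\big)\le0,\qquad
\mathcal E=\tfrac12\rho|\uu|^2+\tfrac{p}{\gamma-1}.
\end{equation}

Gangbo and Westdickenberg \cite{GW} proposed to approximate gas dynamics by a
sequence of minimization problems, each balancing internal energy against
acceleration. In the form given by Cavalletti, Sedjro and Westdickenberg
\cite{CSW}, a step of length $\tau$ minimizes
\begin{equation}\label{CSW}
\frac1{2\beta\tau^2}\int\rho\,|\TT(x)-x-\tau\uu|^2\,dx
+\int\frac p{\gamma-1}\,\big(\det\nabla\TT^{\rm sym}\big)^{1-\gamma}dx,
\qquad\beta=\tfrac23,
\end{equation}
over monotone maps $\TT$. Mass and entropy are then transported by $\TT$, and the
particle that started at $x$ receives the velocity
$\uu+(\TT-x-\tau\uu)/(\beta\tau)$. The step decreases the energy and contains no
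artificial viscosity. Computations with one-dimensional particle versions
\cite{WW} capture shocks and rarefactions. The limit $\tau\to0$, however, is
identified in \cite{CSW} only as a measure-valued solution, whose momentum flux
may contain a defect; see \cite{ELW} for a comparison of such notions. To our
knowledge it has remained open whether the scheme produces weak solutions once
shocks form, even for $n=1$ and constant $K$.

For constant $K$, weak solutions have been obtained from other approximations by
compensated compactness. This covers bounded data \cite{Di,DCL,LPT,LPS}, data of
finite energy \cite{LW,CP1}, and radial flows \cite{LW,CP2,Sc}. Related
one-dimensional models with variable entropy are treated in \cite{BBL,FHK}. The
closest result on a variational scheme is that of Demoulini, Stuart and Tzavaras
\cite{DST1}. They prove convergence of the backward Euler scheme, which
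corresponds to $\beta=1$, for bounded solutions of one-dimensional elasticity.
That scheme dissipates every convex entropy and preserves invariant regions. We
know of no such property for \eqref{CSW}. The variational schemes for
multidimensional elasticity and thermoelasticity in \cite{DST2,KTV} again yield
measure-valued solutions.

Our starting point is the treatment of radial elasticity by Miroshnikov and
Tzavaras \cite{MT}, which builds on \cite{Ba,DST2}. They write the Jacobian as a
null-Lagrangian and advance it by its transport identity with a frozen
coefficient. The step is then a convex problem, the Jacobian stays positive, and
the discrete energy inequality has an exact flux. We show that \eqref{CSW} has
the same structure in mass coordinates, and that the exact flux is available for
\emph{every} weak entropy. For this one expands the entropy about a mixed state,
made of the new configuration and the mean velocity of the step. The remainder
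need not have a sign, but it is dominated by the energy dissipation. This yields
compactness. A family of entropies with slowly varying second derivative then
recovers the sign in the limit.

The main result is Theorem \ref{MAIN}. Let $\gamma>1$ and $\frac12<\beta\le1$.
Let the data be one-dimensional, or radial in $\RR^n$, with finite mass and
energy and with $\log K$ of bounded variation. Then a subsequence of the
approximations converges in $L^1$ to a weak solution of \eqref{EULER} on all of
$[0,\infty)\times\RR^n$. Its total energy does not exceed the initial energy, and
it satisfies \eqref{ENERGY}, away from the origin if $n\ge2$. For variable $K$
and $n\ge2$ we are not aware of an earlier existence theorem for such solutions.

Section \ref{secprel} introduces mass coordinates and the entropy pairs. Section
\ref{secscheme} treats a single minimization step. The discrete entropy identity
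is derived in Section \ref{secnull} and is used in Section \ref{secint} to gain
integrability. Section \ref{secconv} contains the passage to the limit.

\section{Preliminaries}\label{secprel}

Set $\theta=(\gamma-1)/2$. Since a constant can be absorbed in $K$, we take
$\kappa=\theta^2/\gamma$. Constants $C$ may depend on $n,\gamma,\beta$, the data,
and the compact sets under discussion, but never on $\tau\in(0,1]$.

\subsection{Mass coordinates}

If $n=1$, let $r=x$, $\Omega=\RR$ and $A\equiv1$. No symmetry is assumed, and
terms with a factor $n-1$ are to be omitted. If $n\ge2$, let $r=|x|$,
$\uu=u\,x/|x|$, $\Omega=(0,\infty)$ and $A(r)=r^{n-1}$. We drop the area of the
unit sphere from all integrals. The data satisfy:
\begin{itemize}
\item[(A1)] $\rho_0\ge0$, \ $0<M:=\int_\Omega\rho_0A\,dr<\infty$, \ and
$E_0:=\int_\Omega\mathcal E(\rho_0,u_0,K_0)A\,dr<\infty$;
\item[(A2)] $K_0$ has finite total variation on $\Omega$, and $\inf K_0>0$.
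\end{itemize}

Particles are labelled by $m\in I=(0,M)$. For $F\in BV_{loc}(I)$ we write
$\partial F$ for the derivative measure and $F'$ for the density of its
absolutely continuous part. Let $y^0$ be the inverse of the cumulative mass
function of $\rho_0$, and put $u^0=u_0\circ y^0$ and $K=K_0\circ y^0$. Then
$K\in BV(I)$, and this function of the label does not change in time.

A \emph{configuration} is a nondecreasing map $y:I\to\overline\Omega$. We write
$\partial y=\ell\,dm+\sigma$, where the singular measure $\sigma\ge0$ accounts for
vacuum. With $A=A(y)$, define
\begin{equation}\label{VARS}
v=A\ell,\qquad c=\sqrt K\,v^{-\theta},\qquad p=\frac{\kappa c^2}{v},\qquad
e=\frac{\kappa c^2}{\gamma-1},
\end{equation}
with $e=\infty$ if $v=0$. The image of $dm$ under $y$ is absolutely continuous
exactly when $\ell>0$ a.e. It then equals $\rho A\,dr$, where $\rho(y(m))=1/v(m)$
a.e.; compare \cite{Mc}. This change of variables is used without further comment.

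\subsection{Entropy pairs}

Let $\lambda=(1-\theta)/(2\theta)>-\frac12$. Denote by $\av\cdot$ and $\av\cdot_1$
the averages over $s\in[-1,1]$ with weights proportional to $(1-s^2)^\lambda$ and
$(1-s^2)^{\lambda+1}$. Integration by parts gives
$\av{sF}=\frac\theta\gamma\av{dF/ds}_1$.

Let $\psi\in C^1(\RR)$ with $\psi''\in L^\infty$. Inside averages, $\psi$ and its
derivatives are evaluated at $u+cs$. Put
\[
H=\av\psi,\qquad Q=p\av{\psi'}_1 .
\]
Regard $H$ as a function of $(v,u,K)$ and $Q$ as a function of $(p,u,K)$. The
integration by parts formula gives
\begin{equation}\label{PAIR}
Q_p=H_u=\av{\psi'},\qquad Q_u=-H_v=p\av{\psi''}_1,\qquad
Q_K=\frac{pc}{2\gamma K}\av{s\psi''}_1 .
\end{equation}
In particular $Q$ is $C^1$ up to $p=0$. We also use
\[
f=vQ=\kappa c^2\av{\psi'}_1=\theta c\av{s\psi},\qquad g=f-uf_u .
\]
The functions $H,f,g$ depend only on $(c,u)$. For $\psi_*(\xi)=\xi^2/2$ we get
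$H=\frac12u^2+e$, $Q=pu$ and $g=0$.

For $Z=(u,\ell,y)$ and fixed $K$, write $\HH_\psi(Z)=H(A(y)\ell,u,K)$, and let
$\HH_*=\HH_{\psi_*}$.

\begin{lmm}[\bf Comparison of Hessians]\label{HESS}
The function $\HH_*$ is convex. For every constant $\omega_0$ and every direction $\dot Z$,
\[
\big|\nabla^2\HH_\psi[\dot Z]-\omega_0\nabla^2\HH_*[\dot Z]\big|
\le C\av{|\psi''-\omega_0|}\,\nabla^2\HH_*[\dot Z].
\]
\end{lmm}
\begin{proof}
By \eqref{PAIR}, $H_{uu}=\av{\psi''}$, $vH_{uv}=-\theta c\av{s\psi''}$ and
$v^2H_{vv}=\theta^2c^2\av{\psi''}$. Put
\[
\alpha=\dot\ell/\ell+(n-1)\dot y/y,\qquad
\chi=(\dot\ell/\ell)^2+(n-1)(\dot y/y)^2 .
\]
The first two derivatives of $v$ along $\dot Z$ are $v\alpha$ and
$v(\alpha^2-\chi)$. Hence
\[
\nabla^2\HH_\psi[\dot Z]=\av{\psi''}(\dot u^2+\theta^2c^2\alpha^2)
-2\theta c\av{s\psi''}\dot u\alpha+\kappa c^2\av{\psi''}_1(\chi-\alpha^2).
\]
For $\psi_*$ this equals $\dot u^2+\kappa c^2\big((\gamma-1)\alpha^2+\chi\big)$.
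Now apply the formula to $\psi-\omega_0\psi_*$ and use
$\av{|F|}_1\le C\av{|F|}$.
\end{proof}

With $c=\varrho^\theta$, the functions $\eta^\psi=\varrho H$ and
$q^\psi=\varrho(uH+f)$ are the weak entropy pairs of the one-dimensional
isentropic system. We shall use the following theorem, which extends
\cite{Di,LPT,LPS,LW}.

\begin{thm}[Chen and Perepelitsa {\cite[Sections 5--7]{CP1}}]\label{CP}
Let $\gamma>1$, and let $\varrho_k\ge0$ and $u_k$ be measurable on an open set of
the $(t,r)$-plane. Assume that
$\varrho_k^{\gamma+1}+\varrho_k^{\gamma+\theta}+\varrho_k|u_k|^3$ is bounded in
$L^1_{loc}$. Assume also that
$\partial_t\eta^\psi(\varrho_k,u_k)+\partial_rq^\psi(\varrho_k,u_k)$ is precompact
in $H^{-1}_{loc}$ for each $\psi\in C_c^2(\RR)$. Then a subsequence of
$(\varrho_k,\varrho_ku_k)$ converges almost everywhere.
\end{thm}

\section{Variational Approximation Scheme}\label{secscheme}

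Fix $\beta\in(\frac12,1]$. The functional \eqref{CSW} is strictly convex and
invariant under orthogonal maps, so for radial data its minimizer is radial. A
radial map is monotone when its profile is nonnegative and nondecreasing. In mass
coordinates the step therefore reads as follows.

Let the previous iterate $(y^-,u^-)$ have finite energy
$E^-=\int_I\big(\frac12(u^-)^2+e^-\big)dm$. Minimize
\begin{equation}\label{MIN}
J(y)=\int_I\Big(\frac{(y-y^--\tau u^-)^2}{2\beta\tau^2}+e\Big)\,dm
\end{equation}
over the configurations with $y-y^-\in L^2(I)$. Writing $\Delta F=F-F^-$, define
the mean velocity $\ub$ and the new velocity $u$ by
\begin{equation}\label{UPDATE}
\ub=\Delta y/\tau=u^-+\beta\,\Delta u .
\end{equation}

\begin{lmm}[\bf Existence and uniqueness]
Problem \eqref{MIN} has exactly one minimizer, and $v>0$ a.e.\ for it.
\end{lmm}
\begin{proof}
We have $J(y^-)<\infty$. By Helly's theorem a minimizing sequence has a
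subsequence converging a.e. Fatou's lemma applies to the first term of $J$. The
second term equals $\frac\kappa{\gamma-1}\int\tilde\rho^\gamma A\,dr$, where
$\tilde\rho A\,dr$ is the image of $K^{1/\gamma}dm$. These images converge
narrowly, and their densities are bounded in $L^\gamma(A\,dr)$. So the second
term is lower semicontinuous too. Uniqueness follows from the convexity in Lemma
\ref{HESS} and the strict convexity of the first term. Finally, $v>0$ a.e.\
because $J$ is finite.
\end{proof}

\begin{lmm}[\bf Euler--Lagrange equation]\label{EL}
The pressure of the minimizer has a locally absolutely continuous representative
$P$ on $I$, and
\begin{equation}\label{ELEQ}
\tau AP'=-\Delta u,\qquad P=0\ \text{ on }\operatorname{supp}\sigma,\qquad
\tau AP(m)\le\int_m^M\Delta u\,dm .
\end{equation}
Moreover $P(M-)=0$, and $AP(1+|\ub|)\to0$ along suitable sequences $m\to0$ and
$m\to M$.
\end{lmm}
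\begin{proof}
Use the inner variations $y+\eps\varphi(y)$ with $\varphi\in C_c^1(\Omega)$, as in
\cite{JKO}. They multiply $e$ by a smooth factor that is uniformly close to one.
Let $\mathsf p(r)$ be the pressure in Eulerian variables. Differentiating at
$\eps=0$ gives
\[
\int_I\Delta u\,\varphi(y)\,dm=\tau\int_\Omega\mathsf p\,\partial_r(A\varphi)\,dr .
\]
Thus $\tau\partial_r\mathsf p=-\rho\,\Delta u$, and $\mathsf p$ is continuous on
$\Omega$. Since $\mathsf p$ is integrable at infinity, $P=\mathsf p\circ y$
satisfies
\begin{equation}\label{PFORM}
\tau P(m)=\int_m^M\frac{\Delta u}{A}\,dm .
\end{equation}
This gives the first relation in \eqref{ELEQ}. Where $\mathsf p>0$ the density is
locally bounded below, so $y$ is locally Lipschitz. This gives the second.

Because $A$ is nondecreasing in $m$, \eqref{PFORM} yields
$\tau AP\le\sqrt{M-m}\,\|\Delta u\|_{L^2}$. As $\ub\in L^2$, the product
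$\sqrt{M-m}\,|\ub|$ tends to zero along a sequence. This settles the end $m=M$,
and for $n=1$ the end $m=0$ is symmetric. For $n\ge2$, $\ub$ is bounded near $m=0$
and $AP\to0$ there. Indeed, if $y(0+)=0$ this follows from \eqref{PFORM} by
dominated convergence. If $y(0+)>0$ it follows from the continuity of $\mathsf p$.

Finally, integrate $\Delta u=-\tau AP'$ by parts over $(m,M)$ and use
$P\,\partial A\ge0$. This gives the third relation.
\end{proof}

Starting from $(y^0,u^0)$ we obtain iterates $(y^j,u^j)$ at the times $t_j=j\tau$.
For $t_{j-1}<t\le t_j$, symbols without an index refer to step $j$. We interpolate by
\[
y_\tau(t,m)=y^-(m)+(t-t_{j-1})\,\ub(m).
\]
Let $\ell_\tau,v_\tau,c_\tau$ be the quantities \eqref{VARS} for $y_\tau(t,\cdot)$,
and let $\rho_\tau$ be its density. Define $u_\tau=\ub(m)$ and $K_\tau=K(m)$ at the
point $r=y_\tau(t,m)$. Then $(\rho_\tau,\uu_\tau,K_\tau)$ solves the first two
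equations of \eqref{EULER} exactly.

\section{Null-Lagrangians and the Discrete Entropy Identity}\label{secnull}

The Jacobian $v=(y^n/n)'$ is a null-Lagrangian, and along smooth motions
$\partial_tv=\partial_m(A\,\partial_ty)$. The discrete form of this identity, with
the coefficient frozen at the new configuration, is
\begin{equation}\label{NULL}
A\,\Delta\ell+\frac{n-1}{y}\,v\,\Delta y=\tau(A\ub)' .
\end{equation}
The derivatives that the scheme controls are thus those of $P$ and $\ub$.
Accordingly we expand about the mixed state $\bar Z=(\ub,\ell,y)$. Let
$Z=(u,\ell,y)$, $Z^-=(u^-,\ell^-,y^-)$, and
\begin{equation}\label{REM}
\begin{aligned}
R_\psi(Y)&=\HH_\psi(Y)-\HH_\psi(\bar Z)-\nabla\HH_\psi(\bar Z)\cdot(Y-\bar Z)\\
&=\int_0^1(1-z)\,\nabla^2\HH_\psi\big(\bar Z+z(Y-\bar Z)\big)[Y-\bar Z]\,dz .
\end{aligned}
\end{equation}
Put $a=\ell^-/\ell$ and $b=y^-/y$, with $b=1$ if $n=1$. Define
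\begin{equation}\label{DISS}
D=R_*(Z^-)-R_*(Z)=(\beta-\tfrac12)(\Delta u)^2
+\Big\{e^--e+\kappa c^2\big(a-1+(n-1)(b-1)\big)\Big\}.
\end{equation}
The term in braces is nonnegative by convexity. Since $\beta>\frac12$, we have
$(\Delta u)^2+R_*(Z)+R_*(Z^-)\le CD$. The dissipation of the step is the measure
\[
\DD=D\,dm+AP\,\sigma^- ,
\]
whose second part comes from the closing of vacuum regions.

From now on $Q$ stands for the $BV_{loc}$ function $Q(P,\ub,K)$. We write
$\tilde Q_u,\tilde Q_K$ for the averages of $Q_u,Q_K$ over the segment joining the
one-sided limits of $(P,\ub,K)$.

\begin{thm}[\bf Entropy identity]\label{IDENT}
Let $\psi''\in L^\infty$. As measures on $I$,
\begin{equation}\label{ID}
\Delta H\,dm+\tau\,\partial(AQ)
=\tau\frac{n-1}{y}\,g(c,\ub)\,dm+\tau A\tilde Q_K\,\partial K+\pi_\psi ,
\end{equation}
where
\[
\pi_\psi=\big(R_\psi(Z)-R_\psi(Z^-)\big)dm-A\tilde Q_u\,\sigma^-,\qquad
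|\pi_\psi|\le C\|\psi''\|_\infty\DD .
\]
Moreover $E+\DD(I)=E^-$.
\end{thm}
\begin{proof}
By \eqref{REM}, \eqref{NULL}, \eqref{PAIR} and \eqref{ELEQ}, with derivatives
evaluated at $\bar Z$,
\[
\Delta H-R_\psi(Z)+R_\psi(Z^-)=H_u\Delta u+\tau H_v(A\ub)'
=-\tau AQ_pP'-\tau Q_u(A\ub)' .
\]
The singular part of $\tau\,\partial\ub$ is $\sigma-\sigma^-$. Both $Q$ and
$\tilde Q_u$ vanish where $P=0$, hence on $\operatorname{supp}\sigma$. The chain
rule in $BV$ \cite[Theorem 3.96]{AFP} therefore gives
\[
\tau\,\partial(AQ)=\tau\Big(AQ_pP'+AQ_u\ub'+\frac{n-1}{y}\,vQ\Big)dm
+\tau A\tilde Q_K\,\partial K-A\tilde Q_u\,\sigma^- .
\]
Adding the two formulas gives \eqref{ID}. The bound on $\pi_\psi$ follows from
Lemma \ref{HESS} with $\omega_0=0$ and from $|\tilde Q_u|\le\|\psi''\|_\infty P$.

For $\psi_*$ the identity reads $\Delta H\,dm+\tau\partial(AP\ub)=-\DD$. We
integrate it between the points provided by Lemma \ref{EL} to obtain the energy
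balance.
\end{proof}

Summing the energy balance and the last inequality of \eqref{ELEQ} over the steps,
we obtain
\begin{equation}\label{BASIC}
E^j\le E_0,\qquad\sum_j\DD^j(I)\le E_0,\qquad
\int_0^\infty\!\!\int_ID\,dm\,dt\le\tau E_0,\qquad
\sup_{m\in I}\sum_j\tau A^jP^j(m)\le C .
\end{equation}

Call a label \emph{mild} at a given step if $|a-1|\le\frac12$ and
$|b-1|\le\frac12$. At mild labels, $v_\tau/v$ and $v^-/v$ lie between two positive
constants.

\begin{lmm}[\bf Size of a step]\label{STEP}
At labels that are not mild,
\begin{equation}\label{WILD}
(c^-)^2+c_\tau^2+c^2(1+a+b)\le CD .
\end{equation}
At almost every label,
\begin{equation}\label{CLOSE}
|c^--c|+|c_\tau-c|\le C\sqrt D,\qquad c^2|a-1|\le C(c\sqrt D+D).
\end{equation}
\end{lmm}
\begin{proof}
We have $e^-/e=(ab^{n-1})^{1-\gamma}\ge1-(\gamma-1)\log(ab^{n-1})$. Hence
\[
D\ge\kappa c^2\big(a-1-\log a+(n-1)(b-1-\log b)\big).
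\]
At a mild label this gives $c(|a-1|+|b-1|)\le C\sqrt D$, and \eqref{CLOSE} follows.
At any other label it gives $c^2\le CD$. Then \eqref{DISS} bounds
$e^-+c^2(a+b)$ by $CD$. By convexity $c_\tau\le\max(c,c^-)$. This proves
\eqref{WILD}, which implies \eqref{CLOSE} at these labels.
\end{proof}

For $\beta<1$ the term $R_\psi(Z)$ enters $\pi_\psi$ with the wrong sign when $\psi$
is convex. The following entropies have only linear growth, yet they nearly retain
the sign enjoyed by the energy. For $0<\eps<1$ define $\psi_\eps$ by
\[
\psi_\eps(0)=\psi_\eps'(0)=0,\qquad
\psi_\eps''(\xi)=\omega(\xi):=\min\big\{1,\,(1-\eps\log|\xi|)_+\big\}.
\]

\begin{lmm}[\bf Slowly varying entropies]\label{SLOW}
For $\psi=\psi_\eps$, and with $C$ independent of $\eps$,
\[
\pi_\psi\le C\eps\,\DD,\qquad|\tilde Q_K|\le C\eps P^{1+\theta/\gamma}.
\]
\end{lmm}
\begin{proof}
The function $\omega$ is nonincreasing in $|\xi|$ and is $\eps$-Lipschitz in
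$\log|\xi|$. For any state put $\nu=|u|+c$. Then
\begin{equation}\label{LOG}
\av{|\omega-\omega(\nu)|}\le\eps\Big\langle\log\frac{\nu}{|u+cs|}\Big\rangle\le C\eps .
\end{equation}
The last bound is clear if $|u|\ge2c$. Otherwise it holds because the weight
belongs to $L^q$ for some $q>1$. As $\av s_1=0$ and $c\le Cp^{\theta/\gamma}$, the
estimate for $\tilde Q_K$ follows from \eqref{PAIR}.

The singular part of $\pi_\psi$ is nonpositive, since $\omega\ge0$. For the rest,
Lemma \ref{HESS} and \eqref{LOG} allow us to replace $\nabla^2\HH_\psi$ by
$\omega(\nu)\nabla^2\HH_*$ in \eqref{REM}, with an error of at most $C\eps D$. Let
$\bar\nu=|\ub|+|\Delta u|+c$.

On the segment from $\bar Z$ to $Z^-$ the specific volume is at least $(1-z)^nv$.
Thus $\nu\le(1-z)^{-n\theta}\bar\nu$, and so
$\omega(\nu)\ge\omega(\bar\nu)-\eps n\theta|\log(1-z)|$. On this segment we also
have $\omega(\nu)\ge0$ and $\nabla^2\HH_*[Z^--\bar Z]\ge\beta^2(\Delta u)^2$. Hence
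\[
R_\psi(Z^-)\ge\tfrac12\beta^2\omega(\bar\nu)(\Delta u)^2-C\eps D .
\]
If $\beta=1$, then $R_\psi(Z)=0$. If $\beta<1$, then on the segment from $\bar Z$
to $Z$ we have $\nu=|\ub+z(1-\beta)\Delta u|+c$. Consequently
$\int_0^1\log(\bar\nu/\nu)\,dz\le C$, and
\[
R_\psi(Z)\le\tfrac12(1-\beta)^2\omega(\bar\nu)(\Delta u)^2+C\eps D .
\]
Since $1-\beta<\beta$, subtraction completes the proof.
\end{proof}

\section{Higher Integrability}\label{secint}

We use the entropy generated by $\xi|\xi|/2$, following Lions, Perthame and Tadmor
\cite{LPT} and, for the geometric term, LeFloch and Westdickenberg \cite{LW}. Fix
$T>0$ and a compact set $\Gamma\subset\Omega$, and put
\[
\Gamma_\tau=\{(t,m):t<T,\ y_\tau(t,m)\in\Gamma\},\qquad
G_\tau=\{(t,m):m\text{ is mild and }\tau|\ub|\le1\}.
\]

\begin{lmm}[\bf Cubic estimates]\label{CUBIC}
The approximations satisfy
\begin{gather}
\iint_{\Gamma_\tau}|\ub|^3\,dm\,dt
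+\iint_{\Gamma_\tau\cap G_\tau}\big(c_\tau^3+v_\tau^{-\gamma}\big)\,dm\,dt\le C,\label{HI1}\\
\iint_{\Gamma_\tau\setminus G_\tau}\big(c_\tau^2+c^2(1+b)\big)\,dm\,dt\le C\tau,\label{HI2}\\
\sum_{t_{j-1}<T}\tau\int_IAP^{1+\theta/\gamma}\,|\partial K|\le C .\label{HI3}
\end{gather}
\end{lmm}
\begin{proof}
{\it Step 1. Abrupt steps.} Suppose that $m$ is mild and that the interval between
$y^-$ and $y$ meets a fixed compact subset of $\Omega$. Then $A(y)\ge1/C$, and the
last bound in \eqref{BASIC} gives
\begin{equation}\label{CTAU}
(c^-)^2+c_\tau^2+c^2\le C(1+P)\le C/\tau .
\end{equation}
If $\tau|\ub|>1$, then $1/\tau\le\tau\ub^2$. Together with \eqref{WILD}, this
bounds the integrand in \eqref{HI2} by $C(D+\tau\ub^2)$. So \eqref{HI2} follows
from \eqref{BASIC}.

{\it Step 2. The flux.} Take $\psi(\xi)=\xi|\xi|/2$. Then
\[
Q=P\av{|\ub+cs|}_1\ge C^{-1}P^{1+\theta/\gamma},\qquad
|\tilde Q_K|\le CP^{1+\theta/\gamma},\qquad
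g=\kappa c^3\av{s\operatorname{sgn}(\ub+cs)}_1\ge0 .
\]
Let $W(m)=\exp\big(\Lambda|\partial K|((0,m))\big)$. This function is bounded and
left-continuous, and $\partial W\ge\Lambda W|\partial K|$. Fix $\Lambda$ so large that
\[
Q(m+)\,\partial W+W\tilde Q_K\,\partial K\ge P^{1+\theta/\gamma}|\partial K| .
\]

On $\Gamma_\tau\cap G_\tau$ the point $y$ stays in a compact set
$\Gamma'\subset\Omega$ that contains $\Gamma$ and depends only on $\Gamma$. Choose a
smooth nondecreasing $\zeta:\Omega\to[1,2]$ whose derivative $\zeta_r$ has compact
support and is positive on $\Gamma'$.

Multiply \eqref{ID} by $W\zeta(y)$ and integrate by parts over $(m_1,m_2)$, using
$\partial(WF)=W\partial F+F(m+)\partial W$. The boundary term at $m_1$ and the term
with $g$ have a favorable sign. Since $Q\le P(|\ub|+c)$, the boundary term at $m_2$
vanishes along the sequence of Lemma \ref{EL}. We get
\[
\tau\int_IWvQ\,\zeta_r(y)\,dm+\tau\int_IAP^{1+\theta/\gamma}|\partial K|
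\le\int_IW\zeta(y)\Delta H\,dm+C\DD(I).
\]
Write $\zeta\Delta H=\Delta(\zeta H)-H^-\Delta\zeta$ and sum over the steps with
$t_{j-1}<T$. As $|H|\le C(u^2+e)$ and $vQ\ge c^3/C$, we obtain
\begin{equation}\label{SUM}
\sum_j\Big(\int_IWH^-\Delta\zeta\,dm+\frac\tau C\int_Ic^3\zeta_r(y)\,dm
+\tau\int_IAP^{1+\theta/\gamma}|\partial K|\Big)\le C .
\end{equation}

{\it Step 3. The transport term.} Here $H(c,0)=0$ and $|u|\le H_u\le|u|+c$. Hence
\[
H(c^-,\ub)\operatorname{sgn}\ub\ge\tfrac12\ub^2,\qquad
|H^--H(c^-,\ub)|\le|\Delta u|\,\big(|\ub|+|\Delta u|+c^-\big).
\]
Since $\ub\,\Delta\zeta\ge0$ and $|\Delta\zeta|\le1$, Young's inequality gives
\[
H^-\Delta\zeta\ge\tfrac14\ub^2|\Delta\zeta|-3(\Delta u)^2-(c^-)^2|\Delta\zeta|^2 .
\]
If $m$ is not mild, the last term is at most $CD$ by \eqref{WILD}. If $m$ is mild,
it is at most $C\tau\ub^2$ by \eqref{CTAU} and $|\Delta\zeta|\le C\tau|\ub|$. By
\eqref{BASIC}, all these errors have bounded sum. Finally,
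\[
\ub^2|\Delta\zeta|=\int_{t_{j-1}}^{t_j}|\ub|^3\zeta_r(y_\tau)\,dt .
\]
Thus \eqref{SUM} proves \eqref{HI3} and bounds the terms $|\ub|^3$ and $c_\tau^3$ in
\eqref{HI1}. On $\Gamma_\tau\cap G_\tau$ we have $v_\tau^{-\gamma}\le CAP$, so the
remaining term is bounded by \eqref{BASIC}.
\end{proof}

\section{Convergence}\label{secconv}

We first put \eqref{ID} in weak form. In the next lemma $H,f,g$ are evaluated at
$(c_\tau,\ub)$, and $\phi$ and its derivatives are evaluated at $(t,y_\tau)$.

\begin{lmm}[\bf Weak form]\label{WEAK}
Let $\psi''\in C_c(\RR)$, $B\in BV(I)$ and $T>0$. There are measures $\mu_\tau$, with
uniformly bounded total variation, such that
\begin{multline}\label{WF}
\iint B\Big(H\phi_t+(\ub H+f)\phi_r+\frac{n-1}{y_\tau}\,g\,\phi\Big)dm\,dt
+\int_IBH^0\phi(0,y^0)\,dm\\
=-\av{\mu_\tau,\phi}+o(1)\|\phi\|_{C^1}
\end{multline}
as $\tau\to0$, uniformly for $\phi\in C^1$ supported in a fixed compact subset of
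$[0,T)\times\Omega$.

Suppose $B=1$. If $\psi''=0$, then $\mu_\tau=0$. If $\psi=\psi_\eps$ and $\phi\ge0$,
then $\av{\mu_\tau,\phi}\le C\eps\|\phi\|_\infty$ with $C$ independent of $\eps$.
\end{lmm}
\begin{proof}
In the estimates for $H,f,g$ the constants may depend on $\psi$. Since $\psi'$ is
bounded, $H$ is Lipschitz in $(c,u)$, and
\[
|Q|\le CP,\qquad|f|\le Cc^2,\qquad|f_c|\le Cc .
\]
Also $|f_u|\le C\min(c,c^2)$, and $f_u=0$ unless $|u|\le c+C$. Hence $|g|\le Cc^2$.

Let $\hat H$ be the piecewise linear interpolant in time of the values $H^j$, and let
$\Phi=\phi(t,y_\tau)$. Multiply \eqref{ID} by $B\Phi/\tau$ and integrate by parts in
$t$ and $m$. At jumps we use the means of the one-sided limits. The boundary terms
in $m$ vanish by Lemma \ref{EL}. The result is
\begin{multline*}
\iint B\Big(\hat H(\phi_t+\ub\phi_r)+\frac{n-1}y\,g(c,\ub)\,\phi\Big)dm\,dt\\
+\iint BAQ\,\partial\Phi\,dt+\int_IBH^0\phi(0,y^0)\,dm=-\av{\mu_\tau,\phi},
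\end{multline*}
where
\[
\av{\mu_\tau,\phi}=\iint B\Phi\,\big(\tau^{-1}\pi_\ps\!i+A\tilde Q_K\,\partial K\big)\,dt
+\iint AQ\,\Phi\,\partial B\,dt .
\]
The assertions about $\mu_\tau$ follow from Theorem \ref{IDENT}, Lemma \ref{SLOW},
\eqref{BASIC} and \eqref{HI3}. Four errors remain.

First, $|\hat H-H(c_\tau,\ub)|\le C\sqrt D$ by \eqref{CLOSE}. Second, the absolutely
continuous part of $AQ\,\partial\Phi$ has density $f(c,\ub)(\ell_\tau/\ell)\phi_r$,
and \eqref{CLOSE} gives
\[
\big|f(c,\ub)\,\ell_\tau/\ell-f(c_\tau,\ub)\big|\le C(c\sqrt D+D).
\]
By \eqref{BASIC} and the Cauchy--Schwarz inequality, these two errors contribute
$O(\sqrt\tau)\|\phi\|_{C^1}$.

Third, the singular part of $AQ\,\partial\Phi$ is bounded by
$C\|\phi_r\|_\infty AP\sigma^-$. It contributes $O(\tau)\|\phi\|_{C^1}$.

Fourth, for $n\ge2$ we show that $g(c,\ub)/y-g(c_\tau,\ub)/y_\tau\to0$ in
$L^1(\Gamma_\tau)$. Outside $G_\tau$ this follows from $1/y\le(1+b)/y_\tau$ and
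\eqref{HI2}. On $G_\tau$ both terms are at most $Cc_\tau^2$, so they are bounded in
$L^{3/2}$ by \eqref{HI1}. Their difference tends to zero in measure, because $g$ is
continuous, $(c_\tau,\ub)$ is bounded in $L^2$, and $c-c_\tau$ and $y-y_\tau$ tend
to zero in $L^2$.
\end{proof}

\begin{thm}[\bf Convergence]\label{MAIN}
Let $n\ge1$, $\gamma>1$ and $\frac12<\beta\le1$, and assume {\rm(A1)} and {\rm(A2)}.
Every sequence $\tau\to0$ has a subsequence along which
\[
(\rho_\tau,\rho_\tau\uu_\tau,\rho_\tau K_\tau)\to(\rho,\rho\uu,\rho K)
\quad\text{in }L^1((0,T)\times\RR^n)\text{ for every }T,
\]
and the following statements hold.
\begin{itemize}
\item[(i)] The limit solves \eqref{EULER} in the sense of distributions on
$[0,\infty)\times\RR^n$, with the prescribed initial data.
\item[(ii)] The kinetic and internal energy densities converge in
$L^1_{loc}([0,\infty)\times\Omega)$, and $\int_\Omega\mathcal E(t)A\,dr\le E_0$ for
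a.e.\ $t$.
\item[(iii)] The energy flux is locally integrable on $[0,\infty)\times\Omega$. For
every nonnegative $\phi\in C_c^1([0,\infty)\times\Omega)$,
\[
\iint\big(\mathcal E\phi_t+(\mathcal E+p)u\,\phi_r\big)A\,dr\,dt
+\int_\Omega\mathcal E(\rho_0,u_0,K_0)\,\phi(0,r)A\,dr\ge0 .
\]
\end{itemize}
\end{thm}

\begin{proof}
{\it Step 1. Compactness.} Take $B=K^{1/(\gamma-1)}$ and put
$\varrho_\tau=K_\tau^{1/(\gamma-1)}\rho_\tau$. Then $c_\tau=\varrho_\tau^\theta$, and
$B\,dm$ is mapped to $\varrho_\tau A\,dr$. Let $\tilde\varrho_\tau$ equal
$\varrho_\tau$ on the image of $G_\tau$ and zero elsewhere. By \eqref{HI2},
$\varrho_\tau-\tilde\varrho_\tau\to0$ in $L^\gamma_{loc}$. By \eqref{HI1},
$(\tilde\varrho_\tau,u_\tau)$ satisfies the integrability hypothesis of Theorem
\ref{CP}.

Let $\psi\in C_c^2$. It is nonzero at $u+cs$ only for $s$ in an interval of length
$C/c$, and there $|u+\theta cs|\le C(1+c)$. Since
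$q^\psi=\varrho\av{(u+\theta cs)\psi}$, it follows that
\[
|\eta^\psi|+|q^\psi|\le C\varrho\,\big(1+c^{\max(0,-\lambda)}\big)
\le C\big(\varrho+\varrho^{(\gamma+1)/4}\big).
\]
So replacing $\varrho_\tau$ by $\tilde\varrho_\tau$ changes the pair by $o(1)$ in
$L^1_{loc}$. Consider, on an open rectangle compactly contained in
$(0,\infty)\times\Omega$,
\[
F_\tau=\partial_t\big(A\eta^\psi(\tilde\varrho_\tau,u_\tau)\big)
+\partial_r\big(Aq^\psi(\tilde\varrho_\tau,u_\tau)\big).
\]
This family is bounded in $W^{-1,k}$ with $k=\min(4,\gamma+1)>2$. By Lemma
\ref{WEAK}, it is the sum of a bounded family of measures and a term that tends to
zero in $(C_0^1)^*$. By the Arzel\`a--Ascoli theorem it is therefore precompact in
$(C_0^1)^*$.

We conclude by a variant of Murat's lemma \cite{Mu}. Lipschitz truncation \cite{AF}
splits any $\phi$ in the unit ball of $H_0^1$ into two parts. One has Lipschitz
constant at most $CL$. The other has $W_0^{1,k'}$ norm at most $CL^{1-2/k'}$. Thus
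\[
\|F\|_{H^{-1}}\le CL\|F\|_{(C_0^1)^*}+CL^{1-2/k'}\|F\|_{W^{-1,k}}
\qquad\text{for all }L\ge1 .
\]
As $k'<2$, applying this to differences shows that $F_\tau$ is precompact in
$H^{-1}$. Removing the smooth factor $A$ adds only a term bounded in $L^2$. Theorem
\ref{CP} now applies. Along a subsequence, $\varrho_\tau\to\varrho$ and
$\varrho_\tau u_\tau$ converge a.e. In particular $u_\tau\to u$ a.e.\ on
$\{\varrho>0\}$.

{\it Step 2. The density and the entropy.} The densities are bounded in
$L^\infty_tL^\gamma(A\,dr)$. They are tight because
$\|y_\tau(t)-y^0\|_{L^2}\le Ct$. Hence $\varrho_\tau(t)\to\varrho(t)$ in
$L^1(A\,dr)$ for a.e.\ $t$.

Let $m_\tau(t,r)$ be the mass to the left of $r$. Then $\int_0^{m_\tau}B\,dm$ is the
primitive of $\varrho_\tau A$. So $m_\tau(t,\cdot)$ converges uniformly to some
$m(t,\cdot)$, and $\varrho(t)=0$ a.e.\ on each level set of $m(t,\cdot)$. The
function $K$ has only countably many jumps. Therefore $K_\tau=K(m_\tau)$ converges
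a.e.\ on $\{\varrho>0\}$.

With the energy bound, this gives the asserted convergence in $L^1$. The first two
equations of \eqref{EULER} hold for the approximations, and so they hold in the limit.

{\it Step 3. The energy.} By \eqref{HI1} and \eqref{HI2}, $\rho_\tau c_\tau^2$ is
locally equi-integrable. For a measurable subset $S$ of a compact set, \eqref{HI1}
gives
\[
\iint_S\rho_\tau u_\tau^2\,dr\,dt\le C\Big(\iint_S\rho_\tau\,dr\,dt\Big)^{1/3}.
\]
Hence $\rho_\tau u_\tau^2$ is locally equi-integrable and tends to zero in
$L^1_{loc}$ on $\{\rho=0\}$. By Vitali's theorem both energy densities converge in
$L^1_{loc}$.

By \eqref{CLOSE} and \eqref{BASIC}, the total energy of the interpolant differs from
that of the iterates by $O(\sqrt\tau)$ in $L^1(0,T)$. Fatou's lemma then gives (ii).
It also gives $\rho(|u|+c)^3\in L^1_{loc}$, by \eqref{HI1}.

For $\psi''\in C_c$, the functions $H$, $uH+f$ and $g$ are continuous and bounded by
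$C(1+u^2+c^2)$. So the left side of \eqref{WF} with $B=1$ converges to the same
expression for the limit.

{\it Step 4. The momentum equation.} Taking $\psi(\xi)=\xi$ gives
\begin{equation}\label{MOM}
\iint\Big(\rho u\,\phi_t+(\rho u^2+p)\phi_r+\frac{n-1}r\,p\,\phi\Big)A\,dr\,dt
+\int_\Omega\rho_0u_0\,\phi(0,r)A\,dr=0
\end{equation}
for $\phi\in C_c^1([0,\infty)\times\Omega)$. This proves (i) for $n=1$.

For $n\ge2$, the weak form in $\RR^n$ with a smooth test field $\boldsymbol\varphi$
is \eqref{MOM} with $\phi$ equal to the spherical mean of
$\boldsymbol\varphi\cdot x/|x|$; compare \cite{Sc}. This $\phi$ is $C^1$ and
satisfies $|\phi|\le Cr$. Cut it off at the scale $\delta$ near $r=0$. The error is
bounded by a constant times the integral of $(\rho+\mathcal E)A$ over
$\{r<2\delta,\ t<T\}$, together with the corresponding initial integral. Both tend
to zero with $\delta$, and (i) follows.

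{\it Step 5. The energy inequality.} Take $\psi=\psi_\eps$, $B=1$ and $\phi\ge0$ in
Lemma \ref{WEAK}, and let $\tau\to0$. This gives
\[
\iint\rho\Big(H\phi_t+(uH+f)\phi_r+\frac{n-1}r\,g\,\phi\Big)A\,dr\,dt
+\int_\Omega\rho_0H^0\phi(0,r)A\,dr\ge-C\eps\|\phi\|_\infty .
\]
As $\eps\to0$, $\omega\uparrow1$. Hence $(\rho H,\rho f,\rho g)\to(\mathcal E,pu,0)$
pointwise. Uniformly in $\eps$,
\[
|H|\le C(|u|+c)^2,\qquad|f|+|g|\le C(|u|+c)^3 .
\]
Dominated convergence and Step 3 give (iii).
\end{proof}

\begin{Remark}
The theorem concerns the time discretization and gives convergence along
subsequences. It does not address uniqueness of the limit, discretization in space,
or flows without symmetry in dimension $n\ge2$. For $n\ge2$, inequality
\eqref{ENERGY} is not asserted at the origin. As in \cite{CSW}, shocks in
\eqref{EULER} dissipate energy and conserve entropy. Nothing is claimed for the full
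Euler system, in which energy is conserved.
\end{Remark}

\end{document}
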